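\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\var}{var}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\av}{\mathbf a}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{center}
\textbf{\Large Statistical laws of impact events in the forced oscillator with Hertz contact and dry friction: analytical investigations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\textbf{Abstract. }{\small
We consider a harmonically forced oscillator with viscous damping, Coulomb friction and a dissipative Hertz contact. Simulations and experiments have indicated that its chaotic impact trains are stationary, are more regular than a Poisson process, and contain time scales foreign to the excitation. We prove these properties for the full equation of motion, on an open set of parameters and for almost all states in an open set of initial conditions. The number of impacts obeys the central limit theorem. Its variance-to-mean ratio is given asymptotically by an explicit series and takes every value between $0$ and $(1+3\sqrt3)/78$. We find the positions and weights of the peaks of the inter-impact distribution and, in a limiting case, its autocorrelation function. For the parameters of a known experimental stand we prove separately that no motion produces a Poisson train.}
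\end{quote}

\begin{quote}\textbf{Keywords: }{\small
forced oscillator; Hertz contact; dry friction; impact statistics; robust chaos}
\end{quote}

\section*{Introduction}

An oscillator that collides with an obstacle produces a sequence of discrete events, the moments of impacts. Under periodic excitation such systems can move chaotically \cite{Shaw,Nordmark}, and the sequence then calls for a statistical description.

Skurativskyi, Kudra, Wasilewski and Awrejcewicz \cite{Source} gave such a description for a cart with dry and viscous resistance and a generalized Hertz contact (see also \cite{Sequel}). From a computed trajectory and from measurements they concluded that the impact train is stationary and non-Poissonian, with a variance-to-mean ratio of about $0.03$. Their histogram of inter-impact intervals has two maxima, one on each side of the forcing period. These conclusions rest on finite samples.

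The rigorous statistical theory of dissipative impacting oscillators has dealt mainly with truncated maps for a rigid obstacle. It covers the one-dimensional limit map of the grazing bifurcation \cite{Li16}, and the Sinai--Ruelle--Bowen measure and chaotic attractor of the two-dimensional normal form \cite{Li17,Miao}. For the linear impact oscillator itself, the robust chaos reported recently in \cite{Goodman} is a numerical observation. The chaotic sets studied in \cite{Thiam} for rigid walls and Coulomb friction are horseshoes, which do not determine the statistics of typical motions. For friction oscillators without an obstacle, it is known that short stops can cause chaos and make the dynamics one-dimensional \cite{BKN,GKN,Begun}. We borrow this mechanism, and in particular the reduction to a discontinuous interval map due to Glendinning, Kowalczyk and Nordmark \cite{GKN}.

We know of no proof, however, of a statistical law for the chaotic impact train of an oscillator with Hertz contact. Here we obtain such laws, with explicit constants, for the untruncated equation. The main step is to construct a periodic motion that strikes the obstacle once, grazes it once, and is on the verge of sticking. Near this motion the strike stretches phase space, the sticking folds it, and the grazing contact turns the resulting chaos into a random number of impacts.

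Section \ref{sec:model} introduces the model. Section \ref{sec:trains} states and proves the results, proceeding from the periodic regime to the chaotic one. The last section discusses their scope.

\section{The oscillator and its mathematical description}\label{sec:model}

Write $y_\pm=\max(\pm y,0)$. The model of \cite{Source}, with the Hertz exponents used there, is
\begin{equation}\label{model}
m\ddot x+c\dot x+kx+T\frac{\dot x}{\sqrt{\dot x^2+\varepsilon^2}}+F_I=m_0e\,\omega^2\sin\varphi,\qquad \dot\varphi=\omega,
\end{equation}
where $F_I=k_I(x-x_I)_+^{3/2}(1+b\sgn\dot x\,|\dot x|^{n_3})_+$ is a contact force of Hunt--Crossley type \cite{Hunt}. The parameter $\varepsilon$ smooths the dry friction. By $\varepsilon=0$ we mean Coulomb's law $T\Sgn\dot x$, with $\Sgn 0=[-1,1]$.

An \emph{impact} is the left end $T_j$ of a maximal time interval on which $x>x_I$. The inter-impact intervals are $S_j=T_{j+1}-T_j$, and $N(t)$ counts the impacts during time $t$. With $M$ and $D$ denoting expectation and variance, the ratio $D[N]/M[N]$ is the Fano factor, written $C_V^2$ in \cite{Source}. It equals $1$ for a Poisson process.

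Take $4/\omega$ as the unit of time and $X=16m_0e/(15m)$ as the unit of length. For $\varepsilon=0$, after a shift of time, we get
\begin{equation}\label{eq}
\ddot x+\gamma\dot x+(1+\delta)x+\mu\Sgn\dot x+K(x-d)_+^{3/2}\Psi(\dot x)\ni15\cos4t,
\end{equation}
where $\Psi(v)=(1+\beta\sgn v\,|v|^{n_3})_+$, $\beta=b(X\omega/4)^{n_3}$, $d=x_I/X$, and
\[
\gamma=\frac{4c}{m\omega},\qquad 1+\delta=\frac{16k}{m\omega^2},\qquad
\mu=\frac{16T}{mX\omega^2},\qquad K=\frac{16k_I\sqrt X}{m\omega^2}.
\]
For fixed $m,k,m_0e,n_3$, the passage from $(c,T,\omega,x_I,k_I,b)$ to $(\gamma,\mu,\delta,d,K,\beta)$ is a diffeomorphism.

The energy $\frac12\dot x^2+\frac12(1+\delta)x^2+\frac25K(x-d)_+^{5/2}$ grows at a rate of at most $15|\dot x|$. Hence solutions are bounded on finite time intervals, uniformly in $\varepsilon$. Let $Z$ be the squared distance in the phase plane between a solution of (\ref{eq}) and a solution with smoothing parameter $\varepsilon\ge0$. The function $\Psi$ is nondecreasing. The two friction laws are the subdifferentials of the convex functions $|v|$ and $\sqrt{v^2+\varepsilon^2}$, which differ by at most $\varepsilon$. Therefore, on a finite time interval,
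\begin{equation}\label{gronwall}
\dot Z\le\mathrm{const}\,(Z+\varepsilon).
\end{equation}
In particular, solutions of (\ref{eq}) are unique in forward time.

\section{Studies of impact trains}\label{sec:trains}

Put $P=2-\sqrt3$. The statistics will be expressed through the map
\begin{equation}\label{g0}
g_0(u)=\begin{cases}1-u/P,&0\le u<P,\\ (1-u)/(1-P),&P\le u\le1.\end{cases}
\end{equation}
For $0<Q\le P$ let $Q_n=g_0^n(Q)$, $\vartheta=Q/(1+P)$, and $B(u,u')=\min(u,u')-uu'$. Define
\begin{multline}\label{fano}
\F_0(Q)=\frac1{1+P+Q}\Bigl[B(Q,Q)-2\vartheta B(Q,P)+\vartheta^2B(P,P)\\
+2\sum_{n\ge1}\frac{B(Q_n,Q)-\vartheta B(Q_n,P)}{(g_0^n)'(Q)}\Bigr].
\end{multline}

\begin{theorem}\label{main}
Let $\varepsilon=0$, and fix any positive $m,k,m_0e,n_3,b_0$. For every $Q\in(0,P)$ and every small $\zeta>0$ there is a nonempty open set of positive parameters $(c,T,\omega,x_I,k_I,b)$, with $|b-b_0|<\zeta$, for which the following holds. Equation (\ref{model}) has a chaotic attractor, described exactly by a uniformly expanding interval map. All solutions from an open set $\mathcal O$ of initial states reach it in finite time. Moreover:
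\begin{enumerate}
\item[(a)] There are a rate $\rho>0$ and a stationary ergodic sequence with the following property. For almost every state in $\mathcal O$, $N(t)/t\to\rho$, and for each $n$ the empirical distribution of $(S_j,\dots,S_{j+n})$ converges to the corresponding distribution of that sequence.
\item[(b)] If the initial state has any probability density on $\mathcal O$, then $(N(t)-\rho t)/\sqrt{\rho t}$ converges in law to a centered normal variable with variance $\F$, where
\[
0<\F<0.53,\qquad|\F-\F_0(Q)|<\zeta.
\]
For the motion started from the invariant density of the interval map, $D[N(t)]/M[N(t)]\to\F$.
\item[(c)] Measured in forcing periods, each $S_j$ is within $\zeta$ of one of the numbers
\[
\tau_1=\frac2\pi\arccos\frac13\approx0.784,\qquad\tau_2=4-\tau_1,\qquad\tau_3=4.
\]
The probabilities of the three cases are within $\zeta$ of
\[
\frac{Q}{1+P+Q},\qquad\frac{Q}{1+P+Q},\qquad\frac{1+P-Q}{1+P+Q}.
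\]
\end{enumerate}
\end{theorem}

The numbers $\tau_1$ and $\tau_2$ are irrational. Indeed, twice the cosine of a rational multiple of $\pi$ is an algebraic integer, and $2/3$ is not.

\begin{corollary}\label{cor}
The Fano factor $\F$ of these attractors takes every value in $(0,\F_*)$, where
\[
\F_*=\F_0(P)=\frac{1+3\sqrt3}{78}\approx0.079.
\]
As $Q\to P$ and $\zeta\to0$, the autocorrelation function of $\{S_j\}$ on these attractors converges at each lag to a sequence satisfying
\begin{equation}\label{acf}
\mathrm{ACF}(n+2)+P\,\mathrm{ACF}(n+1)+P\,\mathrm{ACF}(n)=0,\qquad n\ge0.
\end{equation}
This is a damped oscillation proportional to $P^{n/2}\cos(7\pi n/12+\mathrm{const})$.
\end{corollary}

The proofs occupy the next three subsections. The class $C^{1,1/2}$ consists of functions whose first derivatives are H\"older continuous with exponent $1/2$.

\subsection{Periodic regime}

The equation $\ddot x+x=15\cos4t$ has the solution
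\[
x_0(t)=-\cos4t-R\cos t,\qquad R=\frac{32}{3\sqrt6},
\]
whose velocity is
\[
\dot x_0=32\sin t\,\Bigl(\cos t-\frac1{\sqrt6}\Bigr)^2\Bigl(\cos t+\frac2{\sqrt6}\Bigr).
\]
We call its period $2\pi$, which equals four forcing periods, a \emph{revolution}. Put
\[
t_0=\arccos\frac1{\sqrt6},\quad t_1=\arccos\frac{-2}{\sqrt6},\quad t_2=2\pi-t_1,\quad t_3=2\pi-t_0.
\]
The velocity has double zeros at $t_0,t_3$ and simple zeros at $t_1,\pi,t_2,2\pi$. It is nonnegative near $t_0$ and nonpositive near $t_3$. The maximum $13/3$ of $x_0$ is attained only at $t_1$ and $t_2$, where $\ddot x_0=-16$. Note that $\cos(t_2-t_1)=1/3$. For the angles $\theta_i=t_i-t_0$ we have $\theta_1\approx1.3759$, $\theta_2\approx2.6068$, and
\[
\cos\theta_1=\frac{\sqrt{10}-2}6,\qquad\cos\theta_2=-\frac{\sqrt{10}+2}6,\qquad\sin\theta_2=\frac{2\sqrt5-\sqrt2}6.
\]

We consider a stiff obstacle placed near the maximum of $x_0$:
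\[
K=1/\eta,\qquad\gamma=\eta\Gamma,\qquad\delta=\eta\Delta,\qquad d=13/3+\eta E,\qquad0<\eta\ll1.
\]
We fix $\beta=b_0(X\sqrt{k/m})^{n_3}$, so that $b\to b_0$ as $\eta\to0$.

Let $f(t,x)=15\cos4t-(1+\delta)x-\mu$. As a Poincar\'e section $\Sigma$ we take the part of the surface $f=0$ near $t=t_0\pmod{2\pi}$, $x=x_0(t_0)$, $\dot x=0$. It is transversal because $\partial_tf(t_0,x)=80\sqrt5/3>0$. The coordinates on $\Sigma$ are
\[
U=(U_1,U_2)=\eta^{-1}(x-x_0(t_0),\,\dot x).
\]

We first study an \emph{auxiliary equation}, obtained from (\ref{eq}) by replacing $\Sgn\dot x$ with $+1$ in a small fixed neighborhood of $t_0$ and with $-1$ in one of $t_3$ (mod $2\pi$). Let $\Phi$ be its return map to $\Sigma$ after one revolution. Let $\eta W_i$ be the maximum of $x-d$ near $t_i$, $i=1,2$. There is one impact near $t_i$ if $W_i>0$, and none otherwise.

\begin{lemma}\label{limit}
Fix $\Gamma$ and let $(U,\Delta,E)$ range over a bounded set. For small $\eta$ and then small $\mu$, the functions $\Phi,W_1,W_2$ are $C^{1,1/2}$ jointly in $U$ and the six parameters. Let $Y$ solve
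\begin{equation}\label{Y}
\ddot Y+Y=-\Gamma\dot x_0-\Delta x_0,\qquad(Y,\dot Y)(t_0)=U,
\end{equation}
with jumps $-C(Y(t_i)-E)_+^2$ of $\dot Y$ at $t_1,t_2$, where $C=3\sqrt2\pi/32$. As $\mu\to0$ and then $\eta\to0$,
\[
\Phi\to(Y,\dot Y)(t_0+2\pi),\qquad W_i\to Y(t_i)-E
\]
in $C^1$ with respect to $(U,\Delta,E)$. Also $(\dot x-\dot x_0)/\eta\to\dot Y$ uniformly near $t_3$.
\end{lemma}

\begin{proof}
First let $\mu=0$. Away from contact the equation is linear. Write its solutions as $x_0+\eta y(t,V)$, where $V=(y,\dot y)(t_0)$. The function $y$ is smooth in $(t,V,\Delta,E,\eta)$, and at $\eta=0$ it solves (\ref{Y}) without jumps. Passing from $\Sigma$ to $t=t_0$ changes $U$ by $O(\eta)$ in $C^1$. Variation of constants gives
\[
\dot V=-\eta^{-2}(x-d)_+^{3/2}\Psi(\dot x)\,(\av(t)+O(\eta)),\qquad
\av(t)=(-\sin(t-t_0),\cos(t-t_0)).
\]
For bounded $V$, contact requires $t-t_i=O(\sqrt\eta)$. There we take $w=\dot x/\sqrt\eta$, in a large fixed interval, as the independent variable. Then $t=t_i-\sqrt\eta\,w/16+O(\eta)$ and
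\[
\frac{x-d}\eta=y(t_i,V)-E-\frac{w^2}{32}+O(\sqrt\eta),\qquad\ddot x=-16+O(\sqrt\eta).
\]
These estimates also hold after one differentiation in $(V,\Delta,E)$. The factor $\Psi(\sqrt\eta\,w)$ does not depend on those variables and tends to $1$. So the equation for $V$ converges, with these derivatives, to
\[
\frac{dV}{dw}=\frac1{16}\Bigl(y(t_i,V)-E-\frac{w^2}{32}\Bigr)_+^{3/2}\av(t_i).
\]
At $\eta=0$ the gradient of $y(t_i,\cdot)$ is $\ell_i=(\cos\theta_i,\sin\theta_i)$, which is orthogonal to $\av(t_i)$. Thus $y(t_i,V)$ stays constant, and $y(t_i,V)-E$ is the limit of $W_i$. The variable $w$ decreases with time, and
\[
\frac1{16}\int_{\mathbb R}\Bigl(W-\frac{w^2}{32}\Bigr)_+^{3/2}dw=CW_+^2.
\]
This gives the stated jumps and convergence.

Now fix $\eta$. Near each simple zero of the velocity the acceleration is nonzero, so we may use $v=\dot x$ as the independent variable: $dt/dv=1/\ddot x$, $dx/dv=v/\ddot x$. For small $|v|$ the right-hand sides are piecewise continuous in $v$. Uniformly in $v$, they are $C^{1,1/2}$ in $t$, $x$ and the parameters, including $\mu$ near $0$. Their solutions, and in particular the value of $x$ at $v=0$, inherit this regularity. Elsewhere the auxiliary equation is smooth. This proves the regularity claim and justifies the limit $\mu\to0$.
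\end{proof}

Since $\av(t)=\av(0)\cos t+\av(\pi/2)\sin t$, the limit of $\Phi$ is
\begin{equation}\label{Phi0}
\Phi_0(U)=U+\pi R\bigl(\Delta\av(0)-\Gamma\av(\pi/2)\bigr)-C\sum_{i=1,2}(W_i)_+^2\av(t_i).
\end{equation}
In this limit $W_i$ equals $\ell_i\cdot U-E$ plus a linear function of $(\Gamma,\Delta)$, except that $W_2$ has the further term $-C(W_1)_+^2\sin(t_2-t_1)$.

Let $s_0=(1+\sqrt3)/2$ and take $s<s_0$ close to $s_0$. Define positive numbers $W,J,\Gamma$ by
\begin{equation}\label{choice}
-2CW\sin\theta_2\cos\theta_2=1+s,\qquad J=CW^2,\qquad\Gamma=-\frac{J\sin t_2}{\pi R}=\frac{3\sqrt2J}{32\pi}.
\end{equation}
Since $-\sin\theta_2\cos\theta_2>0.43$, we have $J<3W$.

\begin{lemma}\label{orbit}
For small $\eta$ and then small $\mu>0$ there are $U^*,\Delta^*,E^*$ for which $\Phi(U^*)=U^*$, $U_2^*=0$ and $W_1=0$. They converge in the limit of Lemma \ref{limit}, and $W_2\to W$. On this periodic motion $\dot x<0$ throughout the chosen neighborhood of $t_3$.
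\end{lemma}

\begin{proof}
Consider the limit problem with $U_2=0$. As $\cos\theta_1\ne\cos\theta_2$, we may replace the unknowns $(U_1,E,\Delta)$ by $(W_1,W_2,\Delta)$. By (\ref{Phi0}) and (\ref{choice}), the equations $\Phi_0(U)=U$, $W_1=0$ are solved by $W_2=W$, $\Delta=J\cos t_2/(\pi R)$. This solution is nondegenerate, because $\av(0)$ and $\av(t_2)$ are independent. It therefore persists under the $C^1$-small perturbation of Lemma \ref{limit}.

Since $\dot x_0\le0$ near $t_3$, it remains to check that $\dot Y(t_3)<0$. On $[t_0,t_0+2\pi]$,
\[
Y=A_1\cos t+A_2\sin t+\frac{4\Gamma\sin4t-\Delta\cos4t}{15}+JG(t-t_2),
\]
where $G(\tau)=(\tau/(2\pi)-\one_{\tau>0})\sin\tau$. We have $Y(t_2)-Y(t_1)=W$ and $\dot Y(t_0)=0$. The cosine terms cancel both in $Y(t_2)-Y(t_1)$ and in $\dot Y(t_0)+\dot Y(t_3)$. Using $\sin4t_2=4\sqrt2/9$ and $\cos4t_0=-1/9$, we obtain
\begin{align*}
W&=-\frac{2A_2}{\sqrt3}+J\Bigl[\frac2{45\pi}-G(t_1-t_2)\Bigr],\\
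\dot Y(t_3)&=\frac{2A_2}{\sqrt6}+J\Bigl[-\frac{\sqrt2}{45\pi}+G'(-\theta_2)+G'(\theta_1)\Bigr].
\end{align*}
To three decimals, $G(t_1-t_2)=0.185$, $G'(-\theta_2)=0.276$ and $G'(\theta_1)=0.005$. Eliminating $A_2$ gives $\dot Y(t_3)<-W/\sqrt2+0.16J<-0.2W$.
\end{proof}

\subsection{Chaotic regime}

We now return to equation (\ref{eq}). The next lemma is the known description of grazing--sliding \cite{BKN,GKN}, with the regularity that we need.

\begin{lemma}\label{stick}
Near the motion of Lemma \ref{orbit}, the return map of (\ref{eq}) on the half-plane $U_2\ge0$ is $\Pi\circ\widetilde\Phi$, where $\Pi(U)=(U_1,(U_2)_+)$. The map $\widetilde\Phi$ is $C^{1,1/2}$ in $U$ and the parameters. At $(U^*,\Delta^*,E^*)$ it has the same value and first derivatives as $\Phi$.
\end{lemma}

\begin{proof}
Near $t_0$ the auxiliary equation reads $\frac d{dt}(e^{\gamma t}\dot x)=e^{\gamma t}f$, and $f$ increases along solutions. Hence a solution leaving $\Sigma$ with $\dot x\ge0$ has $\dot x>0$ in the rest of that neighborhood. By Lemma \ref{orbit} it has $\dot x<0$ near $t_3$. So it solves (\ref{eq}) until it approaches $\Sigma$ again.

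Let $(x,v)$ be the point at which the auxiliary solution returns. If $v\ge0$, its velocity was positive on the approach, and it is a true solution throughout.

Let $v<0$, and let $\tau$ be the time counted from $\Sigma$. Then $e^{\gamma\tau}\dot x$ equals $v$ plus $\tau^2$ times a smooth positive function. So the velocity vanished at an earlier moment, with $-\tau$ equal to $\sqrt{|v|}$ times a smooth function of $x$, $\sqrt{|v|}$ and the parameters. The position at that moment differs from $x$ by $|v|^{3/2}$ times another such function. For small $|v|$ we have $-2\mu<f<0$ there, so the true solution sticks. It stays at rest until $f=0$, that is, until it reaches $\Sigma$.

Define $\widetilde\Phi$ by adding this correction of the position to $\Phi$. Extended by zero to $v\ge0$, the correction is $C^{1,1/2}$ and vanishes at $v=0$ together with its first derivatives.
\end{proof}

To unfold the periodic motion, put
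\[
U=U^*+r\hat U,\qquad\Delta=\Delta^*+r\lambda_1,\qquad E=E^*+r\lambda_2,\qquad0<r\ll1.
\]
On bounded sets, $(\widetilde\Phi-U^*)/r$ and $W_1/r$ differ from their linearizations by $O(\sqrt r)$ in $C^{1,1/2}$. Choose $\eta$, then $\mu$, then $r$ sufficiently small. By Lemmas \ref{limit}--\ref{stick}, these two functions become as close as we wish in $C^{1,1/2}$ to
\begin{equation}\label{lin}
\hat U+\pi R\lambda_1\av(0)-2CWw_2\,\av(t_2)\qquad\text{and}\qquad w_1,
\end{equation}
respectively. Here $w_i=\ell_i\cdot\hat U+c_i\lambda_1-\lambda_2$ with constants $c_i$. Any prescribed closeness persists under small changes of all six parameters, since the functions vary continuously in $C^1$ and the bound $O(\sqrt r)$ on the H\"older constants is locally uniform. This provides the open set in Theorem \ref{main}.

Introduce the affine coordinates
\[
z=\hat U_2,\qquad p=\pi R\lambda_1\cos t_0-2CWw_2\cos\theta_2.
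\]
The map in (\ref{lin}) increases $z$ by $p$. Since $\ell_2\cdot\av(t_2)=0$ and $\ell_2\cdot\av(0)=\sin t_2$, it increases $p$ by $-2\pi RCW\lambda_1\cos\theta_2\sin t_2$. Fix $\lambda_1$ so that this number is $-1$. In view of (\ref{choice}), the map in (\ref{lin}) and the projection $\Pi$ become
\begin{equation}\label{normal}
(z,p)\mapsto(z+p,\,p-1),\qquad\Pi(z,p)=(z_+,\,p+(1+s)z_-).
\end{equation}

Start on the line $z=0$, where the cart resumes its motion after a stop. Let $p_c\approx0$ be the unique value of $p$ for which the image under $\widetilde\Phi$ has $z=0$. If $-2\le p\le p_c$, the solution returns to this line after one revolution. If $p_c<p\le0.4$, it passes near $(p,p-1)$ and returns after two revolutions, because $2p-1<0$. By (\ref{normal}), the two branches of the exact return map $g$ are $C^{1,1/2}$-close to
\begin{equation}\label{branches}
-1-sp\quad(p\le p_c),\qquad s-1-(2s+1)p\quad(p>p_c).
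\end{equation}

Put $p_L=g(p_c)\approx-1$ and $p_R=g(p_L)\approx s-1$. Continuity of $\Pi\circ\widetilde\Phi$ gives $g(p_c+0)=p_R$. Moreover $g(p_R)\approx-2s(s-1)>-1$, since $s<s_0$ and $2s_0(s_0-1)=1$. Both branches decrease, so $[p_L,p_R]$ is invariant. On it $|g'|>1.3$.

A point slightly to the left of $p_L$ is mapped slightly to the right of $p_R$, and then into the interval. States near the segment $z=0$, $p_L\le p\le p_R$ land on $z=0$, near this segment, within two revolutions. Thus the trajectories through the segment form an attractor, which is reached in finite time.

Let $\mathcal O$ consist of the states, at a fixed moment shortly after $t_0$, of the solutions leaving $\Sigma$ with $0<z<0.01$ and $|p+0.5|<0.1$. This set is open. The coordinate of the next stop is close to $-1-sp-(1+s)z$, so it lies in $(p_L,p_R)$ and is a $C^1$ submersion. Hence any density on $\mathcal O$ produces a density on $[p_L,p_R]$.

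It remains to locate the impacts. Every revolution contains one near $t_2$, since $W_2\approx W>0$. For the contact near $t_1$, eliminating $\hat U_1$ gives
\[
w_1=\frac{\sin(t_2-t_1)}{|\cos\theta_2|}\,(z-\chi p-\xi),\qquad
\chi=\frac{\cos\theta_1\sin\theta_2}{(1+s)\sin(t_2-t_1)}\in(0,1).
\]
The constant $\xi$ is an affine function of $\lambda_2$, with nonzero slope because $\cos\theta_1\ne\cos\theta_2$. Choose $\lambda_2$, that is, the obstacle position, so that
\[
\xi=\chi+(1-\chi)q,\qquad q=s_0(P-Q)\in(0,s_0-1).
\]
For $z=0$ and $p\ge-1$ we have $z-\chi p-\xi\le-(1-\chi)q<0$. At $(p,p-1)$ the same expression equals $(1-\chi)(p-q)$. By $C^1$-closeness, an extra impact occurs only in a second revolution, and exactly when $p$ exceeds a threshold close to $q$.

Finally put $u=(p_R-p)/(p_R-p_L)$. We have $1/s_0=1-P$ and $1/(2s_0+1)=P$. So $g$ becomes a map of $[0,1]$ into itself, with a break point $P'$ near $P$ and with branches $C^{1,1/2}$-close to those of (\ref{g0}). We call such a map \emph{close to $g_0$}. The closeness can be made arbitrary by taking $s$ near $s_0$ before choosing $\eta,\mu,r$.

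Call the motion between two consecutive visits to $z=0$ a \emph{block}. The block starting at $u$ has $L(u)$ revolutions and $L(u)+I(u)$ impacts, where
\begin{equation}\label{LI}
L=1+\one_{[0,P')},\qquad I=\one_{[0,Q')},\qquad Q'\approx Q.
\end{equation}

\subsection{Statistical properties of impacts}

Let $\LL$ be the transfer operator of $g$, that is, $\LL\phi(u)=\sum_{g(u')=u}\phi(u')/|g'(u')|$. We use the norm $\|\phi\|=\var\phi+\|\phi\|_{L^1}$, where
\[
\var\phi=\sup_{u_0<\dots<u_n}\Bigl(\sum_i|\phi(u_{i+1})-\phi(u_i)|^2\Bigr)^{1/2}.
\]
This norm is complete and dominates $\sup|\phi|$. The following lemma belongs to the theory of Lasota--Yorke, Keller and Keller--Liverani \cite{LY,Keller,KL}. We include a proof because we need its uniformity.

\begin{lemma}\label{gap}
There are $C_1$ and $\varkappa<1$ such that every $g$ sufficiently close to $g_0$ has an invariant probability density $h$ with
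\[
\Bigl\|\LL^n\phi-h\int\phi\Bigr\|\le C_1\varkappa^n\|\phi\|,\qquad n\ge0.
\]
\end{lemma}

\begin{proof}
The $2^n$ branch intervals of $g_0^n$ have lengths $l_j$ with $\sum l_j^2=\Lambda^{2n}$, where $\Lambda^2=P^2+(1-P)^2<1$. Fix $n$ with $4\Lambda^n\le1/2$. For $g$ close to $g_0$, the iterate $g^n$ also has $2^n$ branch intervals $I_j$, of lengths near $l_j$. On $I_j$ the weight $1/|(g^n)'|$ is near $l_j$ and has a small H\"older constant, hence small variation.

Extension by zero adds at most twice the supremum to the variation. Also $\sup_{I_j}|\phi|\le\var(\phi|_{I_j})+\|\phi\|_{L^1}/|I_j|$ and $\sum_j\var(\phi|_{I_j})^2\le(\var\phi)^2$. By the Cauchy--Schwarz inequality,
\[
\var\LL^n\phi\le\sum_j4l_j\var(\phi|_{I_j})+\mathrm{const}\,\|\phi\|_{L^1}\le\tfrac12\var\phi+\mathrm{const}\,\|\phi\|_{L^1}.
\]
The same argument bounds $\LL$ itself. Iterating, we get, uniformly in $g$,
\begin{equation}\label{LYineq}
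\|\LL^i\phi\|\le C_2\bigl(2^{-i/n}\|\phi\|+\|\phi\|_{L^1}\bigr).
\end{equation}

Replacing $\phi$ by its averages over the branch intervals of $g_0^i$ causes an $L^1$ error of at most $\Lambda^i\var\phi$. So the unit ball of our norm is relatively compact in $L^1$. It also follows that the operator $\LL_0$ of $g_0$ satisfies $\|\LL_0^i\phi\|_{L^1}\le\Lambda^i\|\phi\|$ when $\int\phi=0$.

For fixed $\phi\in L^1$, the function $\LL\phi$ depends $L^1$-continuously on $P'$ and on the branches in $C^1$. This is clear for continuous $\phi$, and extends to all $\phi$ because $\LL$ is an $L^1$ contraction. By compactness, the convergence $\LL^i\phi\to\LL_0^i\phi$ is uniform on the unit ball.

Hence, for fixed $i$ and $g$ close enough to $g_0$, we have $\|\LL^i\phi\|_{L^1}\le2\Lambda^i\|\phi\|$ whenever $\int\phi=0$. For large $i$, two applications of (\ref{LYineq}) give $\|\LL^{2i}\phi\|\le\frac12\|\phi\|$ for such $\phi$. Thus $h=\lim_{j\to\infty}\LL^j1$ exists, and the estimate follows.
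\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gap} and approximation, $\LL^n\phi\to h$ in $L^1$ for every probability density $\phi$. So $\nu=h\,du$ is mixing, and every invariant set of full $\nu$-measure has full Lebesgue measure. Expectations below refer to $\nu$.

\emph{Stationarity.} The interval following an impact is determined by $u$ and by the position of the impact in its block. Thus $\{S_j\}$ is generated by the tower of height $L+I\le3$ over $(g,\nu)$, which is ergodic. Birkhoff's theorem gives (a). In the time units of (\ref{eq}), the rate is $\rho=M[L+I]/(2\pi M[L])$.

\emph{Intervals.} Impacts occur within $O(\sqrt\eta)$ of $t_1$ or $t_2$ (mod $2\pi$), and the forcing period is $\pi/2$. Attach to each impact the interval preceding it. Up to this error, a block contributes
\begin{equation}\label{words}
(\tau_3)\ \text{ if }u\ge P',\qquad(\tau_3,\tau_3)\ \text{ if }Q'\le u<P',\qquad(\tau_3,\tau_2,\tau_1)\ \text{ if }u<Q'.
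\end{equation}
The density $h$ is a uniform limit of the functions $\LL^n1$, so it depends $L^1$-continuously on $g$. For $g_0$ it equals $1$. This proves (c).

\emph{Fluctuations.} Put $\psi=I-L\,M[I]/M[L]$ and $\Sigma_n=\sum_{j<n}\psi\circ g^j$. If $n(t)$ blocks are completed during time $t$, then
\begin{equation}\label{count}
N(t)-\rho t=\Sigma_{n(t)}+O(1),\qquad \frac{n(t)}t\to\frac1{2\pi M[L]}\quad\text{a.e.}
\end{equation}
By Lemma \ref{gap} the series
\begin{equation}\label{GK}
\sigma^2=\int\psi^2h+2\sum_{n\ge1}\int\psi\,\LL^n(\psi h)
\end{equation}
converges uniformly in $(g,Q')$. Each term is continuous in $(g,Q')$, and hence so is $\sigma^2$.

We use Gordin's martingale method \cite{Gordin}. The functions $\LL^n(\psi h)/h$ are bounded by $\sup|\psi|$ and decay exponentially in $L^1(\nu)$. Their sum $\alpha$ over $n\ge1$ therefore converges in $L^4(\nu)$. The function $\tilde\psi=\psi+\alpha-\alpha\circ g$ satisfies $\LL(\tilde\psi h)=0$. So the variables $\tilde\psi\circ g^j$ are stationary ergodic reverse martingale differences in $L^4$, with variance $\sigma^2$. The martingale central limit theorem and the inequalities of Doob and Burkholder \cite{Hall} give
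\[
\Sigma_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2),\qquad M\Bigl[\max_{j\le n}\Sigma_j^4\Bigr]=O(n^2).
\]
The maximal bound, applied to stretches of $o(t)$ blocks, allows us to replace $n(t)$ in (\ref{count}) by its deterministic equivalent. This gives the normal limit in (b), with
\[
\F=\sigma^2/M[L+I].
\]
Since $n(t)\le t/(2\pi)+1$, the same bound makes $(N(t)-\rho t)^2/t$ uniformly integrable. Hence $D[N]/M[N]\to\F$. For another initial density $\phi$, discard the first $n$ blocks. This changes $N(t)$ by $O(n)$ and replaces $\phi$ by $\LL^n\phi$, which tends to $h$ in $L^1$. So the limit law is the same.

\emph{The value of $\F$.} By continuity, it remains to treat $g=g_0$ and $Q'=Q$. Put $\phi_u=\one_{[0,u)}-u$. Then $\psi=\phi_Q-\vartheta\phi_P$, and a direct calculation from (\ref{g0}) gives, almost everywhere,
\[
\LL_0\phi_u=\frac{\phi_{g_0(u)}}{g_0'(u)},\qquad\LL_0\phi_P=0,\qquad\int\phi_u\phi_{u'}=B(u,u').
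\]
Substitution into (\ref{GK}) yields (\ref{fano}).

The first three terms in the bracket of (\ref{fano}) add up to at most $Q$. Each numerator in the series has modulus at most $Q$, and $1/|(g_0^n)'(Q)|\le P(1-P)^{n-1}$. Hence
\begin{equation}\label{upper}
\F_0(Q)\le\frac{3Q}{1+P+Q}\le\frac{3P}{1+2P}<0.53.
\end{equation}
For $g_0$ we have $h=1$, so $\alpha$ is bounded by Lemma \ref{gap}. If $\sigma^2$ were zero, then $\tilde\psi=0$, and the sums $\Sigma_n$ would be essentially bounded uniformly in $n$. But with probability $(1-P)^n>0$ the first $n$ blocks have one revolution each, and then $\Sigma_n=-n\vartheta$. So $\F_0(Q)>0$, which completes (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By (\ref{GK}) and (\ref{upper}), $\F_0$ is continuous on $(0,P]$ and tends to $0$ as $Q\to0$. For $Q=P$ the series in (\ref{fano}) vanishes, and
\[
\F_0(P)=\frac{P(1-P)}{(1+P)^2(1+2P)}=\frac{1+3\sqrt3}{78}.
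\]
Any number in $(0,\F_*)$ lies strictly between the values of $\F_0$ at the ends of some closed subinterval of $(0,P)$. Our construction is uniform for $Q$ in this subinterval, and only $\lambda_2$ varies with $Q$. As $\F$ is continuous in $\lambda_2$, it takes the given value at some obstacle position.

For $g_0$ and $Q=P$ the blocks in (\ref{words}) are independent. They equal $(\tau_3)$ with probability $1-P$ and $(\tau_3,\tau_2,\tau_1)$ with probability $P$. The intervals then form a Markov chain with transitions $\tau_2\to\tau_1\to\tau_3$, in which $\tau_3$ passes to $\tau_2$ with probability $P$ and otherwise repeats. By the continuity of $h$, the finite-dimensional distributions of $\{S_j\}$ converge to those of this chain. Its characteristic polynomial is $(\lambda-1)(\lambda^2+P\lambda+P)$. The quadratic factor annihilates functions of zero mean, which gives (\ref{acf}). Its roots are $\sqrt P\exp(\pm7\pi i/12)$.
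\end{proof}

\subsection{Smoothed friction and the parameters of the stand}

For any finite sample, the statistics of Theorem \ref{main} survive a sufficiently slight smoothing of the friction.

\begin{proposition}\label{smooth}
Fix parameters as in Theorem \ref{main} and an integer $n$. For almost every state in $\mathcal O$, the first $n$ impact moments of (\ref{model}) converge, as $\varepsilon\to0$, to those for $\varepsilon=0$.
\end{proposition}

\begin{proof}
By (\ref{gronwall}), $x$ and $\dot x$ converge uniformly on finite time intervals. Almost every orbit of $g$ avoids $Q'$. For such an orbit $\dot x\ne0$ whenever $x=x_I$, so the crossings persist and no new ones appear.
\end{proof}

The chaotic regime of \cite{Source} has, in SI units, $m=8.735$, $m_0e=0.01805$, $k=1418.9$, $c=6.6511$, $T=0.63133$, $k_I=2.3983\cdot10^8$, $b=0.8485$, $n_3=0.18667$, $x_I=-2.086\cdot10^{-3}$, $\omega=40.86$ and $\varepsilon=10^{-6}$. At these values the non-Poissonian character can be proved for all motions.

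\begin{proposition}\label{stand}
For these values, and also for any other $\varepsilon\ge0$, every solution of (\ref{model}) has an impact in each time interval of length $0.77$~s. Hence no distribution of initial states yields a homogeneous Poisson train.
\end{proposition}

\begin{proof}
Let $H=x-x_I$. Let $x_f$ be the harmonic response of $m\ddot x+c\dot x+kx$ to the excitation. The force amplitude is about $30.135$~N, and $|x_f|<2.3$~mm. The function $y=H-x_f$ satisfies
\[
m\ddot y+c\dot y+ky=k|x_I|-F_T-F_I,\qquad|F_T|\le T<k|x_I|<2.96.
\]
Let $\tau<0.247$~s be the half-period of free damped oscillations, and let $q_0=\exp(-c\tau/2m)>0.91$. By Duhamel's formula, $y(t+\tau)+q_0y(t)$ equals $(1+q_0)/k$ times an average of the right-hand side over $[t,t+\tau]$, with a nonnegative weight.

If $H\le0$ on $[t,t+\tau]$, this average is positive, and so $x_f(t+\tau)+q_0x_f(t)<0$. A sinusoid cannot be negative on a closed half-period. Thus every flight is shorter than $\tau+\pi/\omega<0.33$~s.

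Suppose now that $H\ge0$ during $0.44$~s. In the first $0.19$~s the same formula gives
\[
H\le(1+q_0^{-1})\bigl((k|x_I|+T)/k+0.0023\bigr)<0.011.
\]
This stretch contains an interval of length $0.03$~s on which $\sin\varphi\le-1/2$. There, whenever $\dot H\ge-1$, we have $m\ddot H\le6.66+3.60-15.06-0.15k_IH^{3/2}$. By the inequality of arithmetic and geometric means,
\[
\ddot H\le-0.5-4\cdot10^6H^{3/2}<-190^2H.
\]
By Sturm comparison, a nonnegative $H$ cannot satisfy this for a time $\pi/190<0.017$~s. So $\dot H$ drops below $-1$ within that time. It stays below $-1$, since $\ddot H<0$ at $\dot H=-1$. Then $H$ becomes negative within a further $0.011$~s, a contradiction.

An interval without impacts consists of at most one contact followed by one flight, so it is shorter than $0.77$~s. A Poisson train has arbitrarily long gaps almost surely.
\end{proof}

\section{Concluding remarks}

We have shown that the forced oscillator with Hertz contact and Coulomb friction generates stationary, sub-Poissonian impact trains on an open set of parameters. The impact count has Gaussian fluctuations. Its Fano factor is given asymptotically by (\ref{fano}) and is tuned by the obstacle position, over a range that includes the value $0.03$ reported in \cite{Source}. The intervals split into short and long ones, on either side of the forcing period. Two of the limiting time scales are incommensurate with that period.

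Theorem \ref{main} concerns weak dissipation, a stiff obstacle with a positive gap, and forcing near four times the natural frequency. The extra contacts are light, and we have not estimated the size of the parameter set. The long intervals form two peaks, so the distribution has three modes where the histogram of \cite{Source} shows two. For $\varepsilon>0$ the statistical laws are established only for finite samples. At the parameters of the stand we proved only Proposition \ref{stand}. The existence of a chaotic attractor at exactly those values remains open.

\end{document}
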